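# Resonance expansions for molecular predissociation without spectral gaps, with the optimal exponential remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briet and Martinez expanded the survival amplitude of a predissociating molecule in resonances, with a remainder of size $h^2/a$. They assumed a spectral gap $a\gg h^2$ and a non-trapping dissociative channel. We prove a resonance expansion without either assumption. It holds for all $t\ge0$, and its remainder decays in time. The remainder is $O(e^{-2s/h})$ for every $s$ smaller than the Agmon distance $S$ from the well to the sea. The same exponential bound holds for the remainder of Briet and Martinez. The exponent $2S$ is optimal.

## 1. Setting and results

### 1.1 The model

On $L^2(\mathbb R^n)\oplus L^2(\mathbb R^n)$ consider
$$
H=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j .
$$
Inner products are linear in the first entry, and $H^k_h$ denotes the semiclassical Sobolev space.

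**(H1)** The $V_j$ are real and smooth, and extend to bounded holomorphic functions in a sector $\{|\operatorname{Re}x|>R_0,\ |\operatorname{Im}x|<\delta_0|\operatorname{Re}x|\}$. On $\mathbb R^n$, $\liminf_{|x|\to\infty}V_1>0$. In the sector, $V_2\to-\Gamma<0$ at infinity.

**(H2)** The set $\{\min(V_1,V_2)\le0\}$ is the disjoint union of a nonempty compact set $U\supset\{V_1\le0\}$, the well, and a closed set $\Sigma$, the sea.

Fix $R>R_0$ with $\mathbb R^n\setminus\Sigma\subset\{|x|<R\}$. Fix a smooth vector field $X$ with $X=0$ for $|x|\le R$ and $X(x)=x$ for large $|x|$. For small real $\mu$ put
$$T_\mu u(x)=\det(1+\mu\,dX(x))^{1/2}u(x+\mu X(x)).$$

**(H3)** The operators $W,W^*:H^1_h\to L^2$ are formal adjoints, and both have the following properties.

* (a) Their conjugates by $T_\mu$ extend holomorphically to a fixed complex neighbourhood of $\mu=0$, as uniformly bounded maps $H^1_h\to L^2$.
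* (b) There is $\delta\in(0,\infty]$ such that their conjugates by $e^{\Phi/h}$ are bounded $H^1_h\to L^2$, uniformly in $h$, for each fixed real $\Phi$ with $\nabla\Phi\in C_0^\infty$ and $\sup|\nabla\Phi|<\delta$.

The model of [BM] is the case $U=\{V_1\le0\}$, $\Sigma=\{V_2\le0\}$. Property (a) is the distortion analyticity used in [BM, §§3, 6] to define and study resonances.

Property (b) follows from their assumption that the symbol of $W$ is holomorphic in $|\operatorname{Im}\xi|\le\delta$, with all derivatives $O(\langle\xi\rangle)$. Indeed, write $\Phi(x)-\Phi(y)=(x-y)\cdot v(x,y)$ with $v=\int_0^1\nabla\Phi(y+u(x-y))\,du$. Shift $\xi$ to $\xi+iv$ and apply the Calderón–Vaillancourt theorem.

For first-order differential operators whose coefficients are smooth, and bounded and holomorphic in the sector, (H3) holds with $\delta=\infty$. Taking $W=0$ and $V_1$ a large constant gives the scalar shape resonance model.

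Let $S>0$ be the distance from $U$ to $\Sigma$ for the metric
$$m(x)\,dx^2,\qquad m=\max\big(0,\min(V_1,V_2,\delta^2)\big).$$
If $\delta^2\ge\sup\min(V_1,V_2)$, this is the usual Agmon distance of predissociation theory [Kl, GM].

Let $H_\mu$ be the holomorphic extension of $T_\mu HT_\mu^{-1}$. As usual, the *resonances* near $0$ are the poles of $(H_{i\theta}-z)^{-1}$ in $\operatorname{Im}z\le0$, for a fixed small $\theta>0$. Real poles are included.

We use energy cutoffs $g\in W^{\nu,\infty}(\mathbb R)$ at a scale $a\in(0,1]$, meaning that
$$
\|g^{(k)}\|_\infty\le Aa^{-k}\qquad(0\le k\le\nu).\tag{1.1}
$$
Both $g$ and $a$ may depend on $h$. For a compact interval $I$ we write $I_c=I+[-ca,ca]$.

### 1.2 Previous results

The best result I know for this model is the following.

**Theorem** (Briet–Martinez [BM, §3 and Theorem 4.1]). *In their model, suppose that $0$ is a non-trapping energy for $V_2$, that $h^2/a\to0$, and that $P_1$ has no spectrum in $I_3\setminus I$, where $I$ lies in a small fixed neighbourhood of $0$. Let $\lambda_j$ be the eigenvalues of $P_1$ in $I$. For some fixed $\varepsilon_1,c>0$, the resonances in $I_1-i[0,\varepsilon_1]$ are*
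$$\rho_j=\lambda_j+O(h^2),\qquad \operatorname{Im}\rho_j=O(e^{-c/h}).\tag{1.2}$$
*Let $g$ satisfy (1.1), with $g=1$ on $I_1$ and support in $I_2$. Let $\varphi=(u,0)$ with $u\in\operatorname{Ran}1_I(P_1)$. Then $\langle e^{-itH}g(H)\varphi,\varphi\rangle$ is the sum of the contributions of the $\rho_j$ and a remainder*
$$
r(t)=O\big(h^2a^{-1}(1+at)^{-\nu}\big)\|\varphi\|^2,\qquad t\ge0.\tag{1.3}
$$

Without the cutoff they obtain an error $O(h^2+h^4/a^2)$. Their later paper [BM2] treats a different regime, with the energy at a level crossing.

Expansions without a gap are known for scalar and black box operators.

* Burq and Zworski [BZ] allow arbitrary trapping, but only for times larger than a large power of $1/h$.
* Nakamura, Stefanov and Zworski [NSZ] reach all times when a barrier separates the well from a non-trapping exterior. Kameoka [Ka] gives a version for Stark Hamiltonians.

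These semiclassical expansions have an error $O(h^\infty)$, with no decay in time for that error.

### 1.3 New results

Assume (H1)–(H3) and fix $0<s<S$. In Section 2 we construct $E_0>0$ and a neighbourhood $\mathcal N$ of $U$, both independent of $h$. Call a vector $\varphi$ *localized* if either

* $\operatorname{supp}\varphi\subset\mathcal N$, or
* $\varphi=(u,0)$ with $u\in\operatorname{Ran}1_{[-E_0,E_0]}(P_1)$.

For localized $\varphi,\psi$, let $F=F_{\varphi,\psi}$ be the meromorphic continuation of $\langle(z-H)^{-1}\varphi,\psi\rangle$ from $\operatorname{Im}z>0$. All statements are for $0<h<h_0$. The constants $C,h_0$ depend only on the model and on $s,\nu,A$.

**Theorem 1 (no gap and no non-trapping assumption).** *Let $\nu\ge3$ and $0<a\le1$. Let $g$ satisfy (1.1) and be supported in $[-E_0,E_0]$. Let $\mathcal R_g$ be the set of resonances $\rho$ with*
$$|\operatorname{Im}\rho|\le ah^{5n+5},\qquad \operatorname{dist}(\operatorname{Re}\rho,\operatorname{supp}g)\le ah.$$
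*There is an extension $G$ of $g$ to $\operatorname{Im}z\le0$, holomorphic near the non-real points of $\mathcal R_g$, such that for all localized $\varphi,\psi$ and all $t\ge0$,*
$$
\Big|\langle e^{-itH}g(H)\varphi,\psi\rangle-\sum_{\rho\in\mathcal R_g}\operatorname*{Res}_{z=\rho}\big(e^{-itz}G(z)F(z)\big)\Big|
\le \frac{C\,e^{-2s/h}}{a^2(1+at)^{\nu-2}}\,\|\varphi\|\|\psi\|.\tag{1.4}
$$
*For real $\rho$ the term means $e^{-it\rho}g(\rho)\operatorname{Res}_\rho F$. The function $G$ does not depend on $t,\varphi,\psi$, and for $\rho\in\mathcal R_g$,*
$$
\Big|G(\rho)-\sum_{k<\nu}g^{(k)}(\operatorname{Re}\rho)\frac{(i\operatorname{Im}\rho)^k}{k!}\Big|\le C\Big(\frac{|\operatorname{Im}\rho|}{a\,h^{10n+10}}\Big)^{\nu}.\tag{1.5}
$$

For a fixed cutoff, the remainder is thus $O(e^{-2s/h}(1+t)^{2-\nu})$. The resonances may be multiple, may cluster, and may lie where $g$ varies. The sum includes narrow resonances produced by trapping in the sea. The weight $G$ is given by a formula in Section 4.

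When no resonance lies under the slopes of $g$, the weights are exactly $1$ and no derivatives are lost.

**Theorem 2.** *Let $I_3\subset[-E_0,E_0]$. Suppose that every resonance in $I_{5/2}-i[0,ah]$ lies in $I_{1/4}-i[0,ah^{5n+5}]$, and call the set of these resonances $\mathcal R_I$. Let $\nu\ge0$, and let $g$ satisfy (1.1), with $g=1$ on $I_1$ and support in $I_2$. Then for localized $\varphi,\psi$ and $t\ge0$,*
$$
\Big|\langle e^{-itH}g(H)\varphi,\psi\rangle-\sum_{\rho\in\mathcal R_I}\operatorname*{Res}_{z=\rho}\big(e^{-itz}F(z)\big)\Big|
\le \frac{C\,e^{-2s/h}}{a^2(1+at)^{\nu}}\,\|\varphi\|\|\psi\|.
$$

**Corollary 3.** *Under the hypotheses of the Briet–Martinez theorem, with $I_3\subset[-E_0,E_0]$, the bound (1.3) can be replaced by*
$$|r(t)|\le Ce^{-2s/h}(1+t)^{-\nu}\|\varphi\|^2.$$

**Corollary 4 (no cutoff).** *Fix $g\in C_0^\infty((-E_0,E_0);[0,1])$ with $g=1$ on $[-E_0/2,E_0/2]$. Let $\varphi=\psi=(u,0)$ with $u\in\operatorname{Ran}1_{[-E_0/4,E_0/4]}(P_1)$. Then $\langle e^{-itH}\varphi,\varphi\rangle$ equals the sum in (1.4) up to $O(h^2)\|\varphi\|^2$, uniformly in $t\ge0$.*

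**Theorem 5 (optimality).** *Let $\rho\in\mathbb C$ and $L>0$ satisfy $0\le-\operatorname{Im}\rho\le L$. Let $g$ be real, bounded and supported in $\operatorname{Re}\rho+[-L,L]$, and put $\mathcal A(t)=\langle e^{-itH}g(H)\varphi,\varphi\rangle$. There is a universal $c>0$ such that, for every $\beta\in\mathbb C$,*
$$
\sup_{t\ge0}|\mathcal A(t)-\beta e^{-it\rho}|\ge c\,|\mathcal A(0)|\,\frac{|\operatorname{Im}\rho|}{L}.\tag{1.6}
$$
*For the lowest resonance in the setting of Grigis and Martinez, recalled in Section 6, the Briet–Martinez remainder satisfies*
$$\lim_{h\to0}\,h\log\sup_{t\ge0}|r(t)|=-2S.\tag{1.7}$$

I do not claim that the powers of $a$ and $h$, or the loss of two derivatives in Theorem 1, are optimal. The estimates of [BM] on individual residues are not addressed here.

The abstract on the publisher's page for [BM] mentions an exponentially small remainder "with arbitrarily large rate of decay". That claim appears neither in the printed abstract nor in the theorem quoted above. By (1.7), it cannot hold for $r(t)$.

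### 1.4 Method and credit

We compare $H$ with an operator whose sea is filled, using Agmon estimates as in [HS, Kl]. This comparison is made only in the upper half-plane, where trapping plays no role.

A maximum principle carries the estimate across the real axis, at the cost of a Blaschke product and a power of the number of poles. This step is related to the semiclassical maximum principle of Tang and Zworski [TZ] and to the resolvent bound of Davies and Simon [DS].

As in [BZ, NSZ], we then apply Green's formula to an almost analytic extension of $g$. The main new ingredient is an extension whose $\bar\partial$-derivative is dominated by the same Blaschke product (Proposition 11). Its weighted $\bar\partial$-correction is modelled on Dyn'kin's interpolation method [Dy].

## 2. Two bounds for the resolvent

From now on $\|\varphi\|=\|\psi\|=1$. Fix $s_1\in(s,S)$ and put
$$M=h^{-n-1},\qquad \varepsilon=Me^{-2s_1/h}.$$
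For small $h$ we have $\varepsilon\ge e^{-M}$. For every fixed $k$ we have $\varepsilon M^k=O(e^{-2s/h})$.

### 2.1 Weighted estimates

Let $d$ be the distance to $U$ for the metric $m\,dx^2$. It is Lipschitz, $|\nabla d|^2\le m$ almost everywhere, and $d\ge S$ on $\Sigma$. Choose $\kappa>0$ with $s_1<S-2\kappa$, and consider
$$\frac{s_1}{S-2\kappa}\min\big((d-\kappa)_+,\,S-2\kappa\big).$$
Its gradient is supported in the compact set $\{\kappa\le d\le S-\kappa\}$, on which $m>0$. Mollifying at a small scale gives a smooth $\Phi\ge0$ with
$$\Phi=0\text{ near }U,\qquad\Phi=s_1\text{ near }\Sigma,\qquad|\nabla\Phi|^2<m\text{ on }\operatorname{supp}\nabla\Phi.$$
Let $\mathcal N$ be the interior of $\{\Phi=0\}$.

Choose $0\le q_0\in C_0^\infty(\mathcal N)$ large on $U$. Choose a smooth $q_1\ge0$ that is supported in $\{\Phi=s_1\}$, large on $\Sigma$, and constant near infinity. Then for some $c_0>0$,
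$$V_1+q_0-|\nabla\Phi|^2\ge3c_0,\qquad V_2+q_0+q_1-|\nabla\Phi|^2\ge3c_0 .$$
Put
$$Q=\operatorname{diag}(0,q_1),\qquad \widetilde H=H+Q,\qquad K=\widetilde H+q_0 .$$
By (H3)(b), for $v\in H^2_h$ and small $h$,
$$
\operatorname{Re}\langle e^{\Phi/h}Ke^{-\Phi/h}v,v\rangle\ge\|h\nabla v\|^2+3c_0\|v\|^2-Ch\|v\|_{H^1_h}\|v\|\ge\tfrac12\|h\nabla v\|^2+2c_0\|v\|^2 .
$$
The same inequality holds with $\Phi$ replaced by $0$, and with $K$ replaced by $P_1+q_0$. Hence, for $|z|\le c_0$,
$$
\|e^{\Phi/h}(K-z)^{-1}e^{-\Phi/h}\|+\|e^{\Phi/h}(P_1+q_0-z)^{-1}e^{-\Phi/h}\|\le C.\tag{2.1}
$$
Both $\widetilde H$ and $P_1$ are bounded below by $-\frac12h^2\Delta+2c_0-q_0$. By min–max and the Weyl bound, their spectra in $(-\infty,c_0]$ consist of $O(h^{-n})$ eigenvalues, counted with multiplicity.

### 2.2 The distorted resolvent

We have $H_\mu-H=O(|\mu|):H_h^2\to L^2$, and likewise for the distortion $P_{1,\mu}$ of $P_1$. Fix $\theta>0$ small. For $|\mu|\le2\theta$ and $|\lambda|\le c_0$, a Neumann series shows that
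$$(H_\mu-i)^{-1}\quad\text{and}\quad(P_{1,\mu}+q_0-\lambda)^{-1}$$
are holomorphic in $\mu$ and uniformly bounded $L^2\to H^2_h$.

The diagonal principal symbols of $H_{i\theta}$ satisfy $p_j=\xi^2+V_j+O(\theta)\langle\xi\rangle^2$. So $\operatorname{Re}p_1\ge c\langle\xi\rangle^2$ outside a compact set, and $\operatorname{Re}p_2\ge c\langle\xi\rangle^2$ for large $|\xi|$. As $|x|\to\infty$,
$$p_2=(1+i\theta)^{-2}\xi^2-\Gamma+o(1),$$
and the ray $-\Gamma+(1+i\theta)^{-2}[0,\infty)$ does not meet the segment $[0,i]$.

Hence there is $0<r_0<\min(c_0,\frac14)$ such that $|p_j-z|\ge c\langle\xi\rangle^2$ outside a fixed compact subset of $\mathbb R^{2n}$, for all $z$ in
$$\Omega=\{z:\operatorname{dist}(z,[0,i])<2r_0\}.$$
We take any $E_0\le r_0/16$.

The next lemma is a standard determinant argument; compare [DZ, §7.2].

**Lemma 6.** *The resolvent $(H_{i\theta}-z)^{-1}$ is meromorphic in $\Omega$. It has $O(h^{-n})$ poles in $|z|<r_0$, counted with order. Its norm is at most $e^{Ch^{-n}}$ on some circle $|z|=\varrho$ with $r_0/2<\varrho<r_0$.*

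*Proof.* Let $\chi\in C_0^\infty(\mathbb R^{2n})$ equal $1$ near the compact set above. Put
$$E(z)=\operatorname{diag}_j\operatorname{Op}_h\Big(\frac{1-\chi}{p_j-z}\Big)+(H_{i\theta}-i)^{-1}\operatorname{Op}_h(\chi).$$
The symbolic calculus and (H3)(a) give
$$(H_{i\theta}-z)E(z)=1+Y(z)+(i-z)(H_{i\theta}-i)^{-1}\operatorname{Op}_h(\chi),$$
with $Y$ holomorphic and $\|Y\|=O(h)$. The operator
$$Y_1(z)=(i-z)(H_{i\theta}-i)^{-1}\operatorname{Op}_h(\chi)(1+Y(z))^{-1}$$
has trace norm $O(h^{-n})$ and vanishes at $z=i$. Near $i$, and so by continuation in $\Omega$,
$$(H_{i\theta}-z)^{-1}=E(1+Y)^{-1}(1+Y_1)^{-1}.$$

Let $D=\det(1+Y_1)$, so that $D(i)=1$. The standard determinant inequalities bound both $|D|$ and $\|D\,(1+Y_1)^{-1}\|$ by $e^{\|Y_1\|_{\rm tr}}$. Thus $D$ and $D\,(H_{i\theta}-z)^{-1}$ are holomorphic and bounded by $e^{Ch^{-n}}$ in $\Omega$.

By Jensen's inequality, $D$ has $O(h^{-n})$ zeros $\zeta_k$ within distance $3r_0/2$ of $[0,i]$. This bounds the number of poles. The maximum principle and Harnack's inequality, applied to $D/\prod(z-\zeta_k)$, give
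$$|D(z)|\ge e^{-Ch^{-n}}\prod_k|z-\zeta_k|\qquad(|z|\le r_0).$$
The mean of $\sum_k\log\big|\varrho-|\zeta_k|\big|$ over $\varrho\in(r_0/2,r_0)$ is at least $-Ch^{-n}$. So $|D|\ge e^{-Ch^{-n}}$ on one of these circles. ∎

### 2.3 Localized vectors

For a localized unit vector, $\varphi_\mu=T_\mu\varphi$ extends holomorphically to $|\mu|<2\theta$, and
$$\|e^{\Phi/h}\varphi\|+\|\varphi_\mu\|\le Ch^{-n/2}.\tag{2.2}$$
If $\operatorname{supp}\varphi\subset\mathcal N$, both vectors equal $\varphi$. If $P_1u=\lambda u$ with $|\lambda|\le E_0$, then
$$u=(P_1+q_0-\lambda)^{-1}q_0u,\qquad T_\mu u=(P_{1,\mu}+q_0-\lambda)^{-1}q_0u .$$
So both norms are $O(\|u\|)$, by (2.1) and §2.2. Summing over $O(h^{-n})$ orthonormal eigenfunctions gives (2.2).

For $z$ near $i$, the function $\langle(z-H_\mu)^{-1}\varphi_\mu,\psi_{\bar\mu}\rangle$ is holomorphic in $\mu$ and constant for real $\mu$. Therefore
$$F(z)=\langle(z-H_{i\theta})^{-1}\varphi_{i\theta},\psi_{-i\theta}\rangle$$
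is the required continuation to $\Omega$.

List the resonances in $|z|<r_0$, repeated according to their order as poles, followed by the eigenvalues of $\widetilde H$ in $(-r_0,r_0)$. Call the list
$$z_j=x_j-i\gamma_j,\qquad\gamma_j\ge0,\qquad1\le j\le N .$$
It does not depend on $\varphi,\psi$, and $N\le M$ for small $h$. Put
$$f(z)=f_{\varphi,\psi}(z)=F(z)-\langle(z-\widetilde H)^{-1}\varphi,\psi\rangle .$$

**Lemma 7.**

* *(a) The function $f(z)\prod_j(z-z_j)$ is holomorphic in $|z|<r_0$ and bounded by $e^M$ in $|z|\le r_0/2$.*
* *(b) If $|z|<r_0$ and $\operatorname{Im}z>0$, then $|f(z)|\le\varepsilon(\operatorname{Im}z)^{-3}$.*

*Proof.* (a) Each factor $|z-z_j|$ is at most $1$. By Lemma 6, (2.2) and the maximum principle, $|F\prod(z-z_j)|\le e^{Ch^{-n}}$ in $|z|\le r_0/2$. By the spectral theorem, the other term of $f$ contributes $O(1)$.

(b) Write $\mathsf R=(z-H)^{-1}$ and $\widetilde{\mathsf R}=(z-\widetilde H)^{-1}$. The vector $v=\widetilde{\mathsf R}\varphi$ solves $(z-K)v=\varphi-q_0v$. Since $\Phi=0$ on $\operatorname{supp}q_0$, (2.1) and (2.2) give
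$$\|e^{\Phi/h}v\|\le C(h^{-n/2}+\|v\|)\le Ch^{-n/2}|\operatorname{Im}z|^{-1}.$$
Since $\Phi=s_1$ on $\operatorname{supp}q_1$, it follows that
$$\|Q^{1/2}\widetilde{\mathsf R}\varphi\|\le Ch^{-n/2}e^{-s_1/h}|\operatorname{Im}z|^{-1}.$$
The same bound holds for $Q^{1/2}\widetilde{\mathsf R}^*\psi$. Now use
$$\mathsf R-\widetilde{\mathsf R}=\widetilde{\mathsf R}Q^{1/2}\big(-1+Q^{1/2}\mathsf RQ^{1/2}\big)Q^{1/2}\widetilde{\mathsf R},$$
together with $\|\mathsf R\|\le1/\operatorname{Im}z$ and $Ch^{-n}\le M$. ∎

## 3. The jump across the real axis

From now on we write $z=x-iy$, and $\mathbb C_-=\{y>0\}$. Define
$$B(z)=\prod_{j=1}^N\frac{z-z_j}{z-\bar z_j},\qquad \ell(z)=\min\Big(M^{-2},\ \min_j|z-\bar z_j|\Big).$$
Real $z_j$ contribute the factor $1$ to $B$, and $|B|\le1$ in $\mathbb C_-$.

**Lemma 8.** *If $|x|\le r_0/8$, $0\le y\le M^{-2}$ and $\ell(z)>0$, then*
$$|B(z)f(z)|+|f(\bar z)|\le C\varepsilon M^3\ell(z)^{-3}.$$

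*Proof.* Write $\ell=\ell(z)$ and $\tau=\ell/M$, and note that $y\le\ell$. Consider
$$k(\zeta)=f(\zeta)\prod_j\frac{\zeta-z_j}{\zeta-\bar z_j-2i\tau}$$
on the half-disc $\{|\zeta-x-i\tau|\le r_0/4,\ \operatorname{Im}\zeta\le\tau\}$. By Lemma 7(a), $k$ is holomorphic there and $|k|\le e^M\tau^{-M}$.

The point $\bar z_j+2i\tau$ is the reflection of $z_j$ in the line $\operatorname{Im}\zeta=\tau$. So on the diameter, $|k|=|f|\le\varepsilon\tau^{-3}$ by Lemma 7(b).

Let $\zeta$ lie on the segment from $z$ to $x+i\tau$. Its distance to the diameter is at most $2\ell$. The harmonic measure $\omega$ of the circular arc at $\zeta$ is therefore at most $C\ell$. The two-constants theorem and $\varepsilon\ge e^{-M}$ give
$$
|k(\zeta)|\le(\varepsilon\tau^{-3})^{1-\omega}(e^M\tau^{-M})^\omega\le\varepsilon\tau^{-3}\exp\big(C\ell M(2+\log(M/\ell))\big)\le C\varepsilon\tau^{-3}.
$$
The last step uses $\ell\le M^{-2}$.

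Since $|z-\bar z_j|\ge M\tau$,
$$|B(z)f(z)|=|k(z)|\prod_j\frac{|z-\bar z_j-2i\tau|}{|z-\bar z_j|}\le(1+2/M)^M|k(z)|\le C\varepsilon\tau^{-3}.$$

If $y\ge\tau$, Lemma 7(b) bounds $f(\bar z)$ directly. If $y<\tau$, then $\bar z$ lies on the segment above. We have $|\bar z-\bar z_j|\le|\bar z-z_j|$ and $|\bar z-z_j|\ge M\tau$. Hence $|f(\bar z)|\le(1+2/M)^M|k(\bar z)|\le C\varepsilon\tau^{-3}$. ∎

Define the jump
$$J(z)=J_{\varphi,\psi}(z)=F_{\varphi,\psi}(z)-\overline{F_{\psi,\varphi}(\bar z)}=f_{\varphi,\psi}(z)-\overline{f_{\psi,\varphi}(\bar z)} .$$
In the range of Lemma 8,
$$|B(z)J(z)|\le C\varepsilon M^3\ell(z)^{-3}.\tag{3.1}$$
Since $\ell(z)^{-3}\le M^6+\sum_j((x-x_j)^2+y^2)^{-3/2}$, we obtain
$$
\int_{|x|\le r_0/8}|(BJ)(x-iy)|\,dx\le C\varepsilon M^5y^{-2}\qquad(0<y\le M^{-2}).\tag{3.2}
$$

In $\mathbb C_-$, the term $\overline{F_{\psi,\varphi}(\bar z)}$ equals $\langle(z-H)^{-1}\varphi,\psi\rangle$. So $J$ and $F$ have the same polar parts there.

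At a real point $\lambda$, both terms of $J$ have at most a simple pole, with the same residue $\langle1_{\{\lambda\}}(H)\varphi,\psi\rangle$. Hence $J$ has no real poles. For bounded $g$ supported in $[-E_0,E_0]$, Stone's formula reads
$$
\langle e^{-itH}g(H)\varphi,\psi\rangle=\sum_{\rho\text{ real}}e^{-it\rho}g(\rho)\operatorname{Res}_\rho F-\frac1{2\pi i}\int e^{-it\lambda}g(\lambda)J(\lambda)\,d\lambda.\tag{3.3}
$$

**Lemma 9.** *Let $G$ be a continuous extension of such a $g$ to $\overline{\mathbb C_-}$, supported in $|z|\le r_0/8$ and smooth in $\mathbb C_-$, with $\bar\partial G$ bounded. Suppose that near each non-real resonance either $G$ is holomorphic or $GJ$ is smooth. Then*
$$
\langle e^{-itH}g(H)\varphi,\psi\rangle=\sum_\rho\operatorname*{Res}_{z=\rho}\big(e^{-itz}GF\big)+\frac1\pi\int_{\mathbb C_-}e^{-itz}(\bar\partial G)J\,dx\,dy .\tag{3.4}
$$
*The sum runs over the real resonances and those near which $G$ is holomorphic.*

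*Proof.* Apply Green's formula to $e^{-itz}GJ$ on $\{y>\eta\}$, with small discs around the poles removed. Let the radii and $\eta$ tend to $0$. The limit is justified because $J$ is holomorphic near the real axis. Insert the result in (3.3). ∎

## 4. An extension adapted to the resonances

Write $\mathcal Tg(z)=\sum_{k<\nu}g^{(k)}(x)(-iy)^k/k!$. We begin with a standard extension.

**Lemma 10.** *Let $\nu\ge1$ and $\|g^{(k)}\|_\infty=O(\sigma^{-k})$ for $k\le\nu$. There is a bounded continuous extension $G_0$ of $g$ to $\overline{\mathbb C_-}$, smooth in $\mathbb C_-$ and supported in $\{y\le\sigma,\ \operatorname{dist}(x,\operatorname{supp}g)\le\sigma\}$, such that*
$$|G_0|\le C,\qquad|\bar\partial G_0|\le C\sigma^{-\nu}y^{\nu-1}.$$
*For $y\le\sigma/2$ we have $|G_0-\mathcal Tg|\le C(y/\sigma)^\nu$, and $G_0(z)=1$ if $g=1$ on $[x-y,x+y]$.*

*Proof.* Choose a complex-valued $\omega\in C_0^\infty(-1,1)$ with $\int u^k\omega(u)\,du=(-i)^k$ for $0\le k<\nu$. Choose a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Put
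$$G_0(z)=\chi(y/\sigma)\int g(\lambda)\,y^{-1}\omega\Big(\frac{\lambda-x}y\Big)\,d\lambda .$$
For a polynomial $p$ of degree less than $\nu$, the integral equals $p(z)$, which is holomorphic.

To estimate at a given point $z$, subtract from $g$ its Taylor polynomial at $x$. The difference is $O((y/\sigma)^\nu)$ on the support of the kernel. The kernel has $L^1$ norm $O(1)$, and its first derivatives have $L^1$ norm $O(1/y)$. The derivative of $\chi(y/\sigma)$ contributes $O(1/\sigma)$, and only where $\sigma/2\le y\le\sigma$. All the claims follow. ∎

For non-real $z_j$ and $L>4$, define the disc
$$\mathcal D_j(L)=\{z\in\mathbb C_-:\ |z-\bar z_j|^2<Ly\gamma_j\}.$$
It contains $z_j$, and
$$\max(y,\gamma_j)\le|z-\bar z_j|<L\min(y,\gamma_j)\qquad\text{on }\mathcal D_j(L).\tag{4.1}$$
Outside $\mathcal D_j(8M)$,
$$\Big|\frac{z-z_j}{z-\bar z_j}\Big|^2=1-\frac{4y\gamma_j}{|z-\bar z_j|^2}\ge1-\frac1{2M}.\tag{4.2}$$
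So any subproduct of $B$ has modulus at least $1/2$ outside the discs $\mathcal D_j(8M)$ of its zeros.

**Proposition 11.** *Let $g,a,\nu$ be as in Theorem 1. Call a non-real $z_j$ shallow if $\gamma_j\le aM^{-5}$, and deep otherwise. Let $B_d$ be the subproduct of $B$ over the deep points. There is an extension $G=B_dG_1$ of $g$, with $G_1$ continuous on $\overline{\mathbb C_-}$ and smooth in $\mathbb C_-$, such that:*

1. *$G$ is supported within distance $aM^{-2}$ of $\operatorname{supp}g$;*
2. *$G$ is holomorphic near each shallow point;*
3. *$|\bar\partial G(z)|\le CM^{9\nu+4}a^{-\nu}y^{\nu-1}|B(z)|$;*
4. *$|G(z)-\mathcal Tg(z)|\le CM^{9\nu+3}(y/a)^\nu$ for $y\le a$.*

*Proof.* **Step 1: divide out the deep points.** Put $\sigma=aM^{-6}$. For a deep point and $|\operatorname{Im}z|\le\sigma/2$, both $|z-z_j|/|z-\bar z_j|$ and its inverse are at most
$$\frac{\gamma_j+\sigma/2}{\gamma_j-\sigma/2}\le1+\frac2M.$$
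Hence $|B_d^{\pm1}|\le e^2$ in this strip. By Cauchy's estimates, the function $g_1=g/B_d$ on $\mathbb R$ satisfies $\|g_1^{(k)}\|_\infty\le C\sigma^{-k}$ for $k\le\nu$. Let $G_0$ be the extension of $g_1$ given by Lemma 10.

**Step 2: a cutoff around the shallow points.** Let $\mathcal O$ be the union of those connected components of $\bigcup_{\text{shallow}}\mathcal D_j(16M)$ that meet $\operatorname{supp}G_0$. Let $\mathcal I$ be the set of indices of the discs that make up $\mathcal O$. If $\mathcal I$ is empty, set $\Theta=u=0$ and go to Step 5.

By (4.1), each disc has diameter at most $32aM^{-4}$. So each component has diameter at most $32aM^{-3}$.

With $\chi$ as in Lemma 10 and $0\le\chi\le1$, put
$$\Theta(z)=1-\prod_{j\in\mathcal I}\Big(1-\chi\Big(\frac{|z-\bar z_j|^2}{16My\gamma_j}\Big)\Big).$$
Then $\Theta\in C_0^\infty(\mathcal O)$, and $\Theta=1$ on $\mathcal D_j(8M)$ for $j\in\mathcal I$. Since $|\nabla\log(|z-\bar z_j|^2/y)|\le3/y$, we have $|\nabla\Theta|\le CM/y$.

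**Step 3: a holomorphic weight comparable to $y^\nu$.** Using principal square roots, define
$$w(z)=\Big(\sum_{j\in\mathcal I}\big(i(z-\bar z_j)\big)^{-1/2}\Big)^{-2\nu},\qquad z\in\mathbb C_-.$$
We have $\operatorname{Re}\big(i(z-\bar z_j)\big)=y+\gamma_j>0$, so each summand has argument in $(-\pi/4,\pi/4)$. Put $d_*=\min_{j\in\mathcal I}|z-\bar z_j|$. The modulus of the sum then lies between $(2d_*)^{-1/2}$ and $Md_*^{-1/2}$.

Thus $w$ is holomorphic and has no zeros. By (4.1), $y\le d_*\le16My$ on $\mathcal O$, so
$$M^{-2\nu}y^\nu\le|w(z)|\le(32My)^\nu\qquad\text{on }\mathcal O.\tag{4.3}$$

**Step 4: solve a $\bar\partial$-equation with this weight.** With $dA$ the area measure, put
$$u(z)=\frac{w(z)}\pi\int_{\mathcal O}\frac{\Theta(\zeta)\,\bar\partial G_0(\zeta)}{w(\zeta)\,(z-\zeta)}\,dA(\zeta).$$
Then $u$ is smooth in $\mathbb C_-$ and $\bar\partial u=\Theta\,\bar\partial G_0$. By (4.3),
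$$|\bar\partial G_0(\zeta)/w(\zeta)|\le CM^{2\nu}\sigma^{-\nu}|\operatorname{Im}\zeta|^{-1}\qquad\text{on }\mathcal O.$$
By (4.1), the disc $\mathcal D_j(16M)$ has radius at most $16M\gamma_j$, and $|\operatorname{Im}\zeta|\ge\gamma_j/(16M)$ on it. So for every $z$,
$$\int_{\mathcal D_j(16M)}\frac{dA(\zeta)}{|\operatorname{Im}\zeta|\,|z-\zeta|}\le\frac{16M}{\gamma_j}\cdot2\pi\cdot16M\gamma_j\le CM^2 .$$
This bound does not depend on $\gamma_j$. Summing over at most $M$ discs and using (4.3) again gives
$$|u(z)|\le CM^{3\nu+3}(y/\sigma)^\nu=CM^{9\nu+3}(y/a)^\nu\qquad\text{on }\mathcal O.\tag{4.4}$$

**Step 5: the extension.** Set
$$G_1=G_0-\Theta u,\qquad G=B_dG_1 .$$
On $\mathbb R$ we have $G=B_dg_1=g$. Property 1 follows from the support of $G_0$ and the diameter bound in Step 2.

Next,
$$\bar\partial G_1=(1-\Theta^2)\,\bar\partial G_0-u\,\bar\partial\Theta .$$
This vanishes on $\mathcal D_j(8M)$ for $j\in\mathcal I$. On the other shallow discs, $G_1=0$. This proves property 2.

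By (4.4), $|\bar\partial G_1|\le CM^{9\nu+4}a^{-\nu}y^{\nu-1}$. Where $\bar\partial G_1\ne0$, the point $z$ lies outside all shallow discs $\mathcal D_j(8M)$, so (4.2) gives $|B_d|\le2|B|$. This proves property 3.

For $y\le\sigma/4$, each of the differences
$$B_d-\mathcal TB_d,\qquad G_0-\mathcal Tg_1,\qquad(\mathcal TB_d)(\mathcal Tg_1)-\mathcal Tg$$
is $O((y/\sigma)^\nu)$. These bounds follow from Step 1, Lemma 10 and Leibniz's rule, respectively. Hence $B_dG_0-\mathcal Tg=O((y/\sigma)^\nu)$. The same holds for $\sigma/4\le y\le a$, because both terms are then $O(1)$. With (4.4), this proves property 4. ∎

**Proof of Theorem 1.** Take $G$ from Proposition 11. Near a deep point $B_dJ$ is holomorphic, so $GJ=G_1\cdot B_dJ$ is smooth and contributes no residue. Near a shallow point $G$ is holomorphic. Thus Lemma 9 applies. By property 1, only resonances in $\mathcal R_g$ contribute to the sum.

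By property 3 and (3.2), the integral in (3.4) is bounded by
$$C\varepsilon M^{9\nu+9}a^{-\nu}\int_0^ae^{-ty}y^{\nu-3}\,dy\le C\varepsilon M^{9\nu+9}a^{-2}(1+at)^{2-\nu}.$$
This proves (1.4). Property 4 gives (1.5), since $9\nu+3\le10\nu$. ∎

## 5. Proofs of Theorem 2 and the corollaries

**Proof of Theorem 2.** In this proof put $\sigma=aM^{-3}$ and
$$Z=\{x-iy:\ x\in I_{9/4},\ 0\le y\le\sigma\}\setminus\{x-iy:\ x\in I_{1/3},\ y<\sigma/2\}.$$

We first show that $Z$ meets no disc $\mathcal D_j(8M)$. Suppose that $z$ lies in both. By (4.1), $|z-\bar z_j|<8M\sigma<ah$, so $z_j\in I_{5/2}-i[0,ah]$. The hypothesis gives $x_j\in I_{1/4}$ and $\gamma_j\le aM^{-5}$. By (4.1) again, $|z-\bar z_j|<8aM^{-4}<\sigma/2$. This forces $x\in I_{1/3}$ and $y<\sigma/2$, a contradiction. By (4.2),
$$|B|\ge\tfrac12\qquad\text{on }Z.\tag{5.1}$$

Write $g=g_0+g_2$. Here $g_0$ is smooth, equals $1$ on $I_{1/2}$, is supported in $I_1$, and satisfies $g_0^{(k)}=O(a^{-k})$ for every $k$.

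*The term $g_0$.* Extend $g_0$ by Lemma 10, at order $\nu+3$ and scale $\sigma$. The extension equals $1$ near $\mathcal R_I$ and vanishes near all other resonances. Its $\bar\partial$-derivative vanishes outside $Z$. By Lemma 9, (5.1) and (3.2), the contribution of $g_0$ is the sum in Theorem 2 plus an error bounded by
$$C\varepsilon M^5\sigma^{-\nu-3}\int_0^\sigma e^{-ty}y^\nu\,dy\le C\varepsilon M^5\sigma^{-2}(1+\sigma t)^{-\nu-1}.$$

*The term $g_2$.* Its support lies in the closure of $I_2\setminus I_{1/2}$. This set has measure $3a$ and contains no resonance. By (3.3), the contribution of $g_2$ is
$$-\frac1{2\pi i}\int e^{-it\lambda}g_2(\lambda)J(\lambda)\,d\lambda.$$
Fix $\lambda\in\operatorname{supp}g_2$. The function $J$ is holomorphic near the disc $|z-\lambda|\le\sigma$. Choose $\varrho\in[\sigma/2,\sigma]$ with
$$\big|\varrho-|\bar z_j-\lambda|\big|\ge\frac{\sigma}{8M}\qquad\text{for all }j.$$
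This is possible because the excluded radii have measure at most $\sigma/4$.

The lower half of the circle $|z-\lambda|=\varrho$ lies in $Z$, and $\ell\ge\sigma/(8M)$ on it. By (3.1) and (5.1), $|J|\le C\varepsilon M^6\sigma^{-3}$ there. The identity $J_{\varphi,\psi}(\bar z)=-\overline{J_{\psi,\varphi}(z)}$ gives the same bound on the upper half. Cauchy's estimates yield
$$|J^{(k)}(\lambda)|\le C\varepsilon M^6\sigma^{-3-k}\qquad(k\le\nu).$$
Estimating the integral directly, or after $\nu$ integrations by parts, bounds it by $C\varepsilon M^6a\sigma^{-3}(1+\sigma t)^{-\nu}$.

Since $\sigma=aM^{-3}$, the total error is at most
$$C\varepsilon M^{3\nu+15}a^{-2}(1+at)^{-\nu}.\tag{5.2}$$
This proves the theorem. ∎

**Proof of Corollary 3.** The gap hypothesis of [BM] for the pair $(I,a)$ also holds for the pair $(I_{9/4},a/4)$, with the same eigenvalues $\lambda_j$. Apply (1.2) to this second pair. Every resonance in $I_{5/2}-i[0,ah]$ then lies within $O(h^2)=o(a)$ of $I$ and has exponentially small imaginary part. So the hypothesis of Theorem 2 holds.

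Since $a\ge h^2$ for small $h$, the bound (5.2) is at most $Ch^{-C}e^{-2s_1/h}(1+t)^{-\nu}$. The claim follows because $s_1>s$. ∎

**Proof of Corollary 4.** Put
$$\Pi=\operatorname{diag}\big(1_{[-E_0/4,E_0/4]}(P_1),0\big),\qquad \Pi'=1_{\{|\lambda|\ge E_0/2\}}(H),\qquad H^0=\operatorname{diag}(P_1,P_2).$$
Since $\Pi:L^2\to H^1_h$ is uniformly bounded, $H\Pi'\Pi=\Pi'\Pi H^0\Pi+O(h)$. Taking norms,
$$\tfrac12E_0\|\Pi'\Pi\|\le\tfrac14E_0\|\Pi'\Pi\|+Ch.$$
So $\|\Pi'\Pi\|=O(h)$, and
$$|\langle e^{-itH}(1-g(H))\varphi,\varphi\rangle|\le\|\Pi'\varphi\|^2=O(h^2).$$
Now apply Theorem 1 with $a=1$. ∎

## 6. Optimality

The lower bound reflects the familiar failure of exact exponential decay at short times. See [CJN] for a discussion of optimal error terms in the perturbative setting.

**Proof of (1.6).** Multiply by $e^{it\operatorname{Re}\rho}$ and rescale time. We may then assume that $L=1$ and $\rho=-i\gamma$ with $0\le\gamma\le1$. Now $\operatorname{Re}\mathcal A(t)=\int\cos(t\lambda)\,d\mu(\lambda)$ for a finite real measure $\mu$ on $[-1,1]$.

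Fix an even, nonzero function $0\le\vartheta\in C_0^\infty(\{1<|\lambda|<2\})$. Put $k(t)=\frac1\pi\int\vartheta(\lambda)\cos(t\lambda)\,d\lambda$. By Fourier inversion,
$$\int_0^\infty k(t)\operatorname{Re}\mathcal A(t)\,dt=\int\vartheta\,d\mu=0.$$
On the other hand,
$$\int_0^\infty k(t)e^{-\gamma t}\,dt=\frac1\pi\int\frac{\gamma\,\vartheta(\lambda)}{\lambda^2+\gamma^2}\,d\lambda\ge c_1\gamma .$$
Let $\eta$ be the supremum in (1.6). The two formulas give $c_1\gamma|\operatorname{Re}\beta|\le\|k\|_{L^1}\eta$. Since $\mathcal A(0)$ is real, $|\mathcal A(0)|\le|\operatorname{Re}\beta|+\eta$. Hence
$$\gamma|\mathcal A(0)|\le(1+\|k\|_{L^1}/c_1)\,\eta.\qquad∎$$

**The setting of Grigis and Martinez.** Suppose that $H$ is an operator of the class in [BM] that also satisfies Assumptions 1–6 of [GM], where the two channels are labelled in the opposite order. Suppose also that $\delta^2>\sup\min(V_1,V_2)$.

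Under these assumptions, $U=\{0\}$ is a nondegenerate minimum of $V_1$, and $0$ is a non-trapping energy for $V_2$. Generic geometric and ellipticity conditions hold along the minimal geodesics. By [GM, Theorem 3.1], the lowest resonance $\rho_1$ satisfies
$$|\operatorname{Im}\rho_1|=(f_0+o(1))\,h^pe^{-2S/h}\tag{6.1}$$
for some constants $f_0>0$ and $p$.

Let $\lambda_1=O(h)$ be the lowest eigenvalue of $P_1$, with normalized eigenfunction $u_1$. It is simple and is separated from the rest of the spectrum by a gap of order $h$. Take $\varphi=(u_1,0)$, $I=\{\lambda_1\}$ and $a=c_2h$ with $c_2>0$ small. Take any real cutoff $g$ as in the Briet–Martinez theorem.

**Proof of (1.7).** In this situation $\mathcal A(t)=b_1e^{-it\rho_1}+r(t)$, with $b_1=1+O(h^2)$ by [BM, Theorem 4.1 and Remark 4.5].

The interval $I_3$ shrinks to $\{0\}$, so Corollary 3 applies for every $s<S$. This gives
$$\limsup_{h\to0}\,h\log\sup_{t\ge0}|r(t)|\le-2S,$$
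and also $\mathcal A(0)\to1$.

By (1.2), $g$ is supported within $3a$ of $\operatorname{Re}\rho_1$. Applying (1.6) with $L=3a$, and then (6.1), gives
$$\sup_{t\ge0}|r(t)|\ge c\,h^{p-1}e^{-2S/h}.$$
This proves (1.7). ∎

In this example $\mathcal R_g=\{\rho_1\}$, and (1.6) holds for every coefficient $\beta$. So no choice of the weight $G$ makes Theorem 1 true with $s>S$.

## References

Section and theorem numbers in [BM] and [GM] refer to the arXiv versions.

* **[BM]** P. Briet, A. Martinez, *Estimates on the molecular dynamics for the predissociation process*, J. Spectr. Theory 7 (2017), 487–517. arXiv:1503.05507.
* **[BM2]** P. Briet, A. Martinez, *Molecular dynamics at an energy-level crossing*, arXiv:1812.08724.
* **[BZ]** N. Burq, M. Zworski, *Resonance expansions in semi-classical propagation*, Comm. Math. Phys. 223 (2001), 1–12.
* **[CJN]** H. D. Cornean, A. Jensen, G. Nenciu, *Metastable states when the Fermi Golden Rule constant vanishes*, arXiv:1311.7502.
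* **[DS]** E. B. Davies, B. Simon, *Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle*, J. Approx. Theory 141 (2006), 189–213.
* **[Dy]** E. M. Dyn'kin, *Free interpolation sets for Hölder classes*, Mat. Sb. 109(151) (1979), 107–128.
* **[DZ]** S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, Graduate Studies in Mathematics 200, AMS, 2019.
* **[GM]** A. Grigis, A. Martinez, *Resonance widths for the molecular predissociation*, Anal. PDE 7 (2014), 1027–1055. arXiv:1205.5196.
* **[HS]** B. Helffer, J. Sjöstrand, *Résonances en limite semi-classique*, Mém. Soc. Math. France 24–25 (1986).
* **[Ka]** K. Kameoka, *Semiclassical study of shape resonances in the Stark effect*, arXiv:1901.08315.
* **[Kl]** M. Klein, *On the mathematical theory of predissociation*, Ann. Physics 178 (1987), 48–73.
* **[NSZ]** S. Nakamura, P. Stefanov, M. Zworski, *Resonance expansions of propagators in the presence of potential barriers*, J. Funct. Anal. 205 (2003), 180–205.
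* **[TZ]** S.-H. Tang, M. Zworski, *From quasimodes to resonances*, Math. Res. Lett. 5 (1998), 261–272.
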